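\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{The number of edge-transitive graphs of large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there are at most $2^{(n/d)(\log n)^{O(1)}}$ connected edge-transitive graphs of order $n$ and average valency at least $d$. When the average valency is at least a fixed proportion of the order, we show that the number of such graphs of order up to $n$ is $2^{(\log n)^{4+o(1)}}$. The same estimate holds for the semi-symmetric graphs of large valency whose existence was asked about by Folkman in 1967. A key ingredient is a bound on the composition length of an edge-transitive group of automorphisms of a worthy bipartite graph.
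\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs with a high degree of symmetry are rare, and it is natural to ask just how rare they are. For small orders the answer takes the form of a census, and for large orders, an asymptotic estimate.

The picture is clearest for \emph{vertex-transitive} graphs. Babai and S\'os~\cite{BS} proved that there are at most $2^{(1+o(1))n(\log n)^2}$ of these with order $n$, and Xia and Zheng~\cite{XZ} reduced the exponent to $O(n\log n)$. Su and Xia~\cite{SX} have now shown that almost all of them are Cayley graphs, so that their number is $2^{\Theta(n)}$. Requiring large valency makes no difference to this estimate, as one sees by taking complements. Small valency can make a great difference. For example, Poto\v{c}nik, Spiga and Verret~\cite{PSV} showed that there are $2^{\Theta((\log n)^2)}$ connected $3$-valent arc-transitive graphs of order up to $n$.

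Less is known about \emph{edge-transitive} graphs when the valency is allowed to grow. Conder and Verret~\cite{CV} found all $1894$ connected edge-transitive graphs of order up to $47$. They also answered a 1967 question of Folkman~\cite{Folkman} about \emph{semi-symmetric} graphs, which are regular and edge-transitive but not vertex-transitive. Such a graph is bipartite, and Folkman asked whether its valency can be at least half the size of a part. Conder and Verret gave two infinite families in which the ratio of valency to part-size tends to $1$. The graphs in one of these are \emph{worthy}, meaning that distinct vertices have distinct neighbourhoods.

The two halves of their work lead to a common question: how many edge-transitive graphs of large valency are there? We show that for every fixed $\delta$ with $0<\delta<1$, the number of connected edge-transitive graphs of order up to $n$ whose average valency is at least $\delta$ times their order lies between
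\[
2^{\,c(\log n)^4} \qquad\hbox{and}\qquad 2^{\,C(\log n)^4(\log\log n)^2}
\]
for large $n$, where $c$ and $C$ are positive constants depending on $\delta$. The same is true for semi-symmetric graphs with valency to part-size ratio at least $\delta$ (Theorem~\ref{thm:dense}). The upper bound is a special case of one that holds for all valencies (Theorem~\ref{thm:upper}). In particular, there are at most
\[
2^{\,O((n/d)(\log n)^7)}
\]
connected edge-transitive graphs of order $n$ and average valency at least $d$. No assumption is made about the automorphism group or its local action. We know of no earlier quasi-polynomial upper bound, even for the graphs in Folkman's question.

The starting point is a bound on automorphism groups, proved in Section~\ref{sec:groups}. It says that if $G$ is an edge-transitive group of part-preserving automorphisms of a worthy bipartite graph of order $n$ and average valency $d$, then $G$ has composition length $O((n/d)(\log n)^2)$, and if $G$ is soluble, then its order is $n^{O((n/d)\log n)}$. We turn this into a count of graphs in Sections~\ref{sec:approach} and~\ref{sec:upper}. As in~\cite{SX}, we work through systems of blocks and count groups only up to a suitable closure, but here the large valency lets us recover the group from a random sample of the blocks.

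In Section~\ref{sec:Folkman} we construct a worthy semi-symmetric graph from each biquadratic form over a finite field of even order greater than $2$. The number of coefficients of such a form is what accounts for the exponent $4$.

\section{Further background}
\label{sec:prelims}

All graphs are finite and simple, and are counted up to isomorphism. Groups are finite unless stated otherwise, logarithms are to base $2$, and implied constants are absolute. If a group $S$ preserves a set $a$, then $S|_a$ denotes the group it induces on $a$.

Identifying the vertices of a graph that have the same neighbourhood gives its \emph{worthy quotient}. If a bipartite graph has a group of automorphisms whose orbits are the two parts, then it is a \emph{blow-up} of its worthy quotient, and so is determined by that quotient and two multiplicities; see~\cite[Section 2]{CV}.

We define the \emph{weight} $\ell(S)$ of a group $S$ as a sum over its composition factors, in which a cyclic factor of order $p$ contributes $\log p$ and a non-abelian factor contributes $1$. The weight is additive in extensions and is at least the composition length. It equals $\log|S|$ when $S$ is soluble.

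We use the following results, which depend on the classification of finite simple groups. In the first two, $P$ is a primitive permutation group of degree $k\ge 2$.

\begin{enumerate}
\item[(A)] The composition length of $P$ is at most $\frac83\log k$ \cite{GPRV}, and the product of the orders of its abelian composition factors is at most $k^{13/4}$ (see \cite[Theorem 2.10]{Pyber} and \cite{GMP}). Hence $\ell(P)\le 6\log k$.

\item[(B)] Either $|P|\le k^{O(\log k)}$, or $(A_t)^r\le P\le S_t\wr S_r$ in the product action on $r$-tuples of subsets of a fixed size \cite{Cameron,Maroti}. With (A), this shows that a point-stabiliser in $P$ has composition length $O((\log k)^2)$.

\item[(C)] The group $S_k$ has at most $k^{O(\log k)}$ conjugacy classes of primitive subgroups \cite{PS}.

\item[(D)] A group with $j$ generators and chief length $r$ has at most $r^2k^{j+O(1)}$ maximal subgroups of index $k$ \cite{Lubotzky}. Simple groups are $2$-generated, so a group of composition length $c$ has at most $k^{O(c)}$ maximal subgroups of index $k$.

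\item[(E)] Every simple group has a profinite presentation with $2$ generators and at most $18$ relators \cite{GKKL}. By the usual presentation of an extension, a group of composition length $c$ has one with at most $2c$ generators and $O(c^2)$ relators.

\item[(F)] If $T$ is a non-abelian simple group, then $|\Out(T)|=O(\log|T|)$.
\end{enumerate}

The relators in (E) are elements of a free profinite group. They can be evaluated in any finite group, and a finite group whose generators satisfy them is a quotient of the group presented.

\begin{lemma}
\label{lem:chains}
Let $Y$ be a group of composition length $c$. There are at most $n^{O(c+(\log n)^2)}$ chains $Y=Y_0>Y_1>\dots>Y_j$ in which each subgroup is maximal in the previous one and $|Y:Y_j|\le n$. The same bound holds for the number of subgroups of index at most $n$.
\end{lemma}

\begin{proof}
There are at most $n^{1+\log n}$ choices for the sequence of indices $k_i=|Y_{i-1}:Y_i|$. By (B), applied to the action of $Y_{i-1}$ on the cosets of $Y_i$, the composition length increases by $O((\log k_i)^2)$ at the $i$th step. Hence it is always $O(c+(\log n)^2)$, and the result follows from (D).
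\end{proof}

The groups we meet will have small weight, but may have very large order, because of alternating composition factors. The next definition lets us deal with these.

We call a subgroup $L$ of a group $Y$ \emph{ample} if for every simple direct factor $T$ of a non-abelian chief factor of $Y$, the normaliser of $T$ in $L$ induces all inner automorphisms of $T$ (and possibly others). By the Jordan--H\"older theorem, it is enough to check this on one normal series whose factors are abelian or are direct products of non-abelian simple groups. Note that a subgroup containing an ample subgroup is ample, and that a subgroup of a direct product is ample if all of its projections are.

\begin{lemma}
\label{lem:ample}
Let $L$ be an ample subgroup of $Y$. Then the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $K'<K\le Y$ and $L$ normalises both $K'$ and $K$, then $\ell(K')\le\ell(K)-1$.
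\item[{\rm (b)}] If $L\le K\le Y$, then $L$ is ample in $K$.
\item[{\rm (c)}] $|C_Y(L)|\le 2^{\ell(Y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chief series of $Y$, and let $K$ be a subgroup normalised by $L$. Intersecting the series with $K$ gives a normal series of $K$, whose factors we may regard as $L$-invariant subgroups of the chief factors of $Y$. In a non-abelian chief factor $T^r$, each projection of such a subgroup is trivial or onto, because $L$ is ample. By Scott's lemma~\cite{Scott}, the subgroup is therefore a direct product of diagonal copies of $T$, supported on disjoint sets of coordinates.

Part (a) follows by comparing $K'$ and $K$ in each chief factor. For (b), the normaliser in $L$ of a coordinate in the support of one of these diagonals normalises that diagonal, and induces all of its inner automorphisms. For (c), when $K=C_Y(L)$ all the projections are trivial, so only the abelian chief factors contribute to $|K|$.
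\end{proof}

The description of supplements in the next proof is in the spirit of Aschbacher and Scott~\cite{AS}.

\begin{lemma}
\label{lem:count}
Suppose that $y\ge 2$ and $\log|Y|\le y$. Then the number of conjugacy classes of ample subgroups of $Y$ that can be generated by $j$ elements is at most $2^{\ell(Y)(j+O(\log y))}$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. Let $M$ be a minimal normal subgroup of $Y$. If $L$ is ample in $Y$ then $LM/M$ is ample in $Y/M$. So it suffices to fix the subgroup $H=LM$, and show that there are at most $2^{\ell(M)(j+O(\log y))}$ choices for $L$ up to conjugacy by $M$.

If $M$ is abelian, fix a generating $j$-tuple of $H/M$. By Gasch\"utz's lemma~\cite{Gaschutz} this lifts to a generating $j$-tuple of $L$, so there are at most $|M|^j$ choices.

Now suppose $M=T_1\times\dots\times T_r$, with each $T_i$ isomorphic to a non-abelian simple group $T$. As above, $D=L\cap M$ is a product of diagonals. Let $J$ be the set of coordinates on which $D$ projects trivially. For $i\in J$, let $I_i$ consist of the elements of $H$ that normalise $T_i$ and induce inner automorphisms of it. Then $I_i/M\cong (I_i\cap L)/D$, and $D$ centralises $T_i$. Hence the action of $I_i\cap L$ on $T_i$ defines a homomorphism $\varphi_i\colon I_i/M\to T_i$, which is onto because $L$ is ample.

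We claim that $D$ and the maps $\varphi_i$ determine $L$. Let $L^*$ be the subgroup of all $x\in H$ that normalise $D$ and satisfy $\varphi_{i'}(g^x)=\varphi_i(g)^x$ whenever $i\in J$, $\,T_i^x=T_{i'}$ and $g\in I_i/M$. Then $L\le L^*$. An element of $L^*\cap M$ centralises $T_i$ for all $i\in J$, and normalises each diagonal of $D$. Since a diagonal is its own normaliser in the product of the factors that support it, we have $L^*\cap M=D$, and so $L^*=L$.

There are at most $(r+1)^r$ choices for $J$ and the supports of the diagonals. There are at most $y$ choices for each $\ker\varphi_i$, because the quotient of a group by the intersection of distinct normal subgroups with non-abelian simple quotients is the direct product of those quotients. Given these choices, there are at most $|\Out(T)|^r$ possibilities for $D$ and the $\varphi_i$, up to conjugacy by $M$. As $r\le y$, the total is $y^{O(r)}$ by (F), as required.
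\end{proof}

\section{Automorphism groups of worthy graphs}
\label{sec:groups}

It is convenient to identify the vertices in one part of a worthy bipartite graph with their neighbourhoods. A \emph{system} is a triple $(U,\B,G)$, where $U$ is a set of \emph{points}, $\B$ is a non-empty set of non-empty subsets of $U$ called \emph{lines}, no two points lie on exactly the same lines, and $G$ is a transitive permutation group on $U$ that preserves $\B$ and is transitive on incident point-line pairs. The incidence graph of a system is worthy and edge-transitive, but need not be connected. The \emph{sparsity} of the system is $\sigma=|U|/|w|$, where $w$ is any line. The \emph{trace} of $w$ on a set $a$ of points is $w\cap a$.

Let $a$ be a cell of a $G$-invariant partition of $U$, let $G_a$ be its setwise stabiliser, and let $\B_a$ be the set of non-empty traces on $a$. Then $(a,\B_a,G_a|_a)$ is again a system. Every line meets the same proportion $\rho$ of the cells, so every cell meets a proportion $\rho$ of the lines, and the new system has sparsity $\rho\sigma$. Also each member of $\B_a$ is the trace of the same number of lines.

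Write $\Ex$ for the average over all $w\in\B$, and for $S\le G$, put $\mu(S)=\Ex\log|w^S|$. If $K$ is a group of permutations of $a$ preserving $\B_a$, and $\mu_a(K)$ is the corresponding average over $\B_a$, then
\begin{equation}
\label{eq:trace}
\rho\,\mu_a(K)=\Ex\log|(w\cap a)^K|.
\end{equation}

\begin{theorem}
\label{thm:weight}
If $(U,\B,G)$ is a system of sparsity $\sigma$, and $S$ is a subnormal subgroup of $G$, then
\[
\ell(S)\le 6\sigma\,\mu(S)\log|U|.
\]
\end{theorem}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being trivial.

Suppose first that $S$ is normal and non-trivial. Then $S$ moves some line, and its orbits on lines all have the same size, so $\mu(S)\ge1$. Choose a $G$-invariant partition of $U$ into cells $a_1,\dots,a_k$, with $k\ge2$, on which $G$ acts primitively. Let $S_0$ be the kernel of $S$ on the cells. By (A),
\[
\ell(S/S_0)\le 6\log k\le 6\sigma\,\mu(S)\log k.
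\]
Let $S_i$ be the pointwise stabiliser of $a_1\cup\dots\cup a_i$ in $S_0$, and let $K_i=S_{i-1}|_{a_i}\cong S_{i-1}/S_i$. Then $K_i$ is normal in $S_0|_{a_i}$, which is normal in $G_{a_i}|_{a_i}$. So induction and \eqref{eq:trace} give
\[
\ell(K_i)\le 6\sigma\log(|U|/k)\;\Ex\log|(w\cap a_i)^{K_i}|.
\]
Since $S_i$ fixes $w\cap a_i$, we have $|w^{S_{i-1}}|\ge|(w\cap a_i)^{K_i}|\,|w^{S_i}|$ for every line $w$. Summing over $i$ therefore gives $\ell(S_0)\le6\sigma\,\mu(S)\log(|U|/k)$, and the result follows for $S$.

To pass to subnormal subgroups, we use a measuring argument like that of Chermak and Delgado~\cite{CD}. Put $\psi(S)=\ell(S)-6\sigma\,\mu(S)\log|U|$, and among the subnormal subgroups that maximise $\psi$, choose one of largest order, say $S$. It is enough to show that $S$ is normal.

If not, take a subnormal series from $S$ up to $G$. Let $H$ be the last term that normalises $S$, and let $g$ be an element of the next term for which $S'=S^g\ne S$. Then $S$ and $S'$ are normal in $H$, so $SS'$ and $S\cap S'$ are subnormal in $G$, and $\ell(SS')+\ell(S\cap S')=\ell(S)+\ell(S')$. For each line $w$, the stabiliser $(SS')_w$ contains $S_wS'_w$, and hence
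\[
|w^{SS'}|\,|w^{S\cap S'}|\le|w^S|\,|w^{S'}|.
\]
Thus $\psi(SS')+\psi(S\cap S')\ge\psi(S)+\psi(S')=2\psi(S)$. It follows that $SS'$ also maximises $\psi$, which is a contradiction.
\end{proof}

Taking $S=G$ gives the following.

\begin{corollary}
\label{cor:aut}
Let $X$ be a connected worthy bipartite graph with parts $U$ and $W$ and edge-set $E$, and let $G$ be an edge-transitive group of part-preserving automorphisms of $X$. Then the composition length of $G$ is at most
\[
6\,\frac{|U||W|}{|E|}\,\log|U|\,\log|W|,
\]
and if $G$ is soluble, the same bound holds for $\log|G|$.
\end{corollary}

We will also need to know that a few randomly chosen cells, or orbits of lines, are enough to tell vertices apart.

\begin{lemma}
\label{lem:separate}
Let $X$ be the incidence graph of a system $(U,\B,G)$ with $|U|,|\B|\le n$, and let $N$ be normal in $G$. Take a $G$-invariant partition of one part of $X$ into $N$-invariant classes, and a vertex $v$ in the other part. Suppose that $v$ has neighbours in a proportion at least $\rho$ of the classes, and that for each such class $C$, at most $2^s$ vertices have the same neighbours in $C$ as $v$. If $t$ classes are chosen independently at random, then with probability at least
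\[
1-(\log n)\exp(-\rho t/(s+1)),
\]
no two vertices of $v^N$ have the same neighbours in their union.
\end{lemma}

\begin{proof}
Let $X(v)$ be the neighbourhood of $v$, and for each class $C$, let $D_C$ be the setwise stabiliser of $X(v)\cap C$ in $N$. For the classes that meet $X(v)$ we have $|D_C:N_v|\le2^s$, and the intersection of these subgroups is $N_v$, because $X$ is worthy. Hence $N_v=D_{C_1}\cap\dots\cap D_{C_j}$ for some $j\le s+1$ of these classes.

This remains true when $C_1,\dots,C_j$ are replaced by their images under a random element of $G_v$, and each image is then uniformly distributed among the classes that meet $X(v)$. If $N_v\le D\le N$ then $|D:N_v|\le\prod_i|D:D\cap D_{C_i}|$. Therefore intersecting $D$ with $D_C$ for a random class $C$ reduces $\log|D:N_v|$ by at least a proportion $\rho/(s+1)$, on average.

Starting from $D=N$, after $t$ steps the expected value of $\log|D:N_v|$ is at most $(\log n)\exp(-\rho t/(s+1))$. This bounds the probability that $D\ne N_v$.
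\end{proof}

\section{Our approach}
\label{sec:approach}

We will build up a system from a single point, through larger and larger blocks of imprimitivity. Rather than keep track of the group itself, we keep track of a closure of it, which can be specified by a small number of elements.

A \emph{tower} for a system $(U,\B,G)$ is a maximal chain of $G$-invariant partitions of $U$, running from the partition into singletons to the partition $\{U\}$. Each cell that is not a singleton is a union of at least two cells of the preceding partition, called its \emph{children}, and its stabiliser acts primitively on them.

Fix a tower. By a \emph{test} we mean either an ordered pair of vertices of the incidence graph, or an ordered list of all the children of a cell. If $S$ is a group of permutations of $U$ that preserves $\B$ and the tower, then the \emph{closure} of $S$ is the group of all such permutations that take every test into its own $S$-orbit. It has the same orbits on tests as $S$. If $S$ is normal in $G$, then $G$ normalises the closure of $S$.

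\begin{lemma}
\label{lem:closure}
Let $(U,\B,G)$ be a system with a tower, where $|U|,|\B|\le n$.
\begin{enumerate}
\item[{\rm (a)}] Every group $S$ as above is ample in its closure.
\item[{\rm (b)}] Every normal subgroup $N$ of $G$ has a subgroup with $O(\log n)$ generators that has the same closure as $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be the closure of $S$, and take a chief series of $Y$ that passes through the kernels of $Y$ on the partitions in the tower. Let $T$ be a simple direct factor of a non-abelian factor $M=A/B$ of this series. There is a partition in the tower such that $A$ fixes all of its cells, while $B$ contains the kernel of $Y$ on their children. For each of these cells $c$, let $Z_c$ be the kernel of $A$ on the children of $c$, and let $M_c$ be its image in $M$. Then $M_c$ is a product of simple factors of $M$.

An iterated commutator of all the subgroups $Z_c$ lies in their intersection, and hence in $B$. As $T$ is perfect, there must be some $c$ with $T\not\le M_c$. Given $x\in A$, choose $y\in S$ that agrees with $x$ on the children of $c$. Then $[A,x^{-1}y]\le Z_c$, so $x^{-1}y$ normalises $M_c$ and centralises $M/M_c$. It therefore centralises $T$, and so $y$ induces the same automorphism of $T$ as $x$ does.

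(b) Let $Z$ be the set of all cells and all ordered pairs of vertices, so that $|Z|=O(n^2)$. Suppose a subgroup $L$ of $N$ has $j$ more orbits on $Z$ than $N$ has. Then at least $j$ orbits of $L$ are at most half as large as the $N$-orbits containing them. When a random element of $N$ is adjoined to $L$, each of these merges with another orbit with probability at least $1/2$. So some element reduces the number of orbits by at least $j/4$. It follows that some subgroup $L$ with $O(\log n)$ generators has the same orbits on $Z$ as $N$.

Now let $c$ be a cell with children. If $x$ is a random element of $N$, then multiplying $x$ by an element of $L$ that takes $c^x$ to $c$ (and depends only on $c^x$) gives a uniformly random element of $N_c$. The group induced by $N_c$ on the children of $c$ is normal in a primitive group, so it has composition length $O(\log n)$. By (D), the probability that $j$ independent random elements fail to generate it is at most $\sum_{k\ge2}k^{O(\log n)-j}$, which is less than $1/n$ for some $j=O(\log n)$. Fewer than $n$ cells have children, so we obtain the required subgroup by adjoining $j$ suitable elements to $L$.
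\end{proof}

A \emph{structure} is a system $(U,\B,G)$ together with a tower, such that $G$ is its own closure. Every system gives a structure, on choosing a tower and replacing $G$ by its closure. If $|U|>1$ and $a$ is a child of $U$, then the \emph{restriction} of the structure is $(a,\B_a,\Gamma)$ with the induced tower, where $\Gamma$ is the closure of $G_a|_a$. We attach three \emph{parameters} to this step: $k$ is the number of children of $U$, while $\rho$ is the proportion of them met by a line, and $2^s$ is the number of lines with a given non-empty trace on $a$.

Until the end of Section~\ref{sec:upper}, we fix $n\ge4$ and $\Delta$ with $1\le\Delta\le n$, and put
\[
m=\log n,\qquad \lambda=\log(\Delta m),\qquad z=6\Delta m^2.
\]
We consider only structures with $|U|,|\B|\le n$ and sparsity at most $\Delta$. This class is closed under restriction. By Theorem~\ref{thm:weight}, subnormal subgroups of $G$ have weight at most $z$. The restriction has sparsity between $1$ and $\rho\Delta$, so $1/\rho\le\Delta$, and the corresponding bound for any system on $(a,\B_a)$ is $\rho z$. Finally, we put $h=s+1$ if $\rho\ge1/2$, and $h=m+1$ otherwise.

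\begin{proposition}
\label{prop:step}
Up to isomorphism, the number of structures with a given restriction and given parameters is at most $2^{O(mz(h\lambda^2+\log k))}$.
\end{proposition}

The idea of the proof is as follows. The kernel $N$ of $G$ on the children of $U$ acts faithfully on a random sample of them. By recording the traces of some lines on that sample, we confine $N$ to a known group $Y$ of weight at most $2z$. Inside $Y$, it is cheap to record how the generators of $G/N$ act on $N$. This determines a sufficiently large subgroup of $G$ as an abstract group, and the structure can then be recovered from subgroups of small index in that group.

\section{The upper bound}
\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We record a sequence of items that determine the structure, and bound the number of possibilities for each item, given the earlier ones. Lemma~\ref{lem:count} will be applied only to permutation groups of degree at most $2n$, so that we may take $\log y=O(m)$.

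Let $N$ be the kernel of $G$ on the children of $U$, and let $P=G/N$. By (C) there are $2^{O(m^2)}$ possibilities for $P$. By (A) and (E), for each one we can fix a profinite presentation with $e=O(\log k)$ generators and $O((\log k)^2)$ relators. Let $g_1,\dots,g_e\in G$ be lifts of the generators. By Lemma~\ref{lem:closure}, we can choose $N_0\le N$ with $O(m)$ generators and the same closure as $N$. Every $G$-conjugate of $N_0$ also has this closure.

\medskip\noindent
{\bf Step 1: The closure of $N$ on one cell.}
Let $Q$ be the closure of $N|_a$. Choose $H\le G_a|_a$ with $O(m)$ generators and closure $\Gamma$. The subgroup of $\Gamma\times\Gamma$ generated by $N_0|_a\times1$ and the diagonal copy of $H$ is ample, so there are $2^{O(mz)}$ possibilities for its conjugacy class. Its intersection with $\Gamma\times1$ lies between $N_0|_a\times1$ and $N|_a\times1$, and so determines $Q$. After changing the labelling of $a$ by an element of $\Gamma$, we therefore have $2^{O(mz)}$ possibilities for $Q$.

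The group $Q$ is normal in its product with $G_a|_a$, and this product makes $(a,\B_a)$ into a system. Hence Theorem~\ref{thm:weight} applies to all normal subgroups of $Q$, and in particular $\ell(Q)\le\rho z$. We identify each child $b$ of $U$ with $a$ by means of an element of $G$. Then $Q$ is the closure of both $N|_b$ and $N_0|_b$.

\medskip\noindent
{\bf Step 2: A random sample.}
For a large absolute constant $C_1$, put
\[
t=\lceil C_1h\lambda/\rho\rceil\qquad\hbox{and}\qquad t'=\lceil C_1\Delta(m+1)\lambda\rceil.
\]
Choose $t$ children of $U$ and $t'$ orbits of $N$ on lines, all independently at random. Let $b_1,\dots,b_u$ be the distinct children chosen, with union $F$, and let $\Omega$ be the union of the chosen orbits. We claim that the following all hold, with positive probability.
\begin{enumerate}
\item[(i)] Every line meets $O(h\lambda)$ of the cells $b_i$.
\item[(ii)] For each chosen orbit $\mathcal O$ and each $g\in\{1,g_1^{-1},\dots,g_e^{-1}\}$, the lines in $\mathcal O^g$ have distinct traces on $F$.
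\item[(iii)] The group $N$ acts faithfully on $\Omega$, and for each $i$, the group $Q$ acts faithfully on the traces on $b_i$ of the lines in $\Omega$.
\end{enumerate}

If $\rho\ge1/2$ then (i) is automatic. Otherwise $\rho t\ge C_1m$, and by Chernoff's inequality, the probability that some line meets more than $2\rho t$ of the cells is at most $n\exp(-\rho t/3)$.

By Lemma~\ref{lem:separate}, each of the $(e+1)t'$ conditions in (ii) fails with probability at most $m\exp(-C_1\lambda)$.

For (iii), note that $N$ and $Q$ have composition length at most $z$. Hence $N$ is faithful on the union of at most $z$ of its orbits on points, and similarly for $Q$ on each $b_i$, where its orbits are $N$-orbits. It is enough that within each of these orbits, of which there are at most $(t+1)z$, no two points lie on the same lines of $\Omega$. Each point lies on lines from a proportion at least $1/\Delta$ of the $N$-orbits on $\B$. So by Lemma~\ref{lem:separate}, with $m$ in place of $s$, each of these conditions also fails with probability at most $m\exp(-C_1\lambda)$.

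The total number of conditions for (ii) and (iii) is at most $C_1(\Delta m)^{O(1)}$, and so the claim holds when $C_1$ is large enough. Fix such a sample. By (ii) and (iii), $N$ is faithful on $F$, and we regard $N$ as a subgroup of the direct power $Q^u$ acting on $F$. By Lemma~\ref{lem:closure}(a), the subgroup $N_0$ and its $G$-conjugates are ample in $Q^u$. By Lemma~\ref{lem:ample}(b), each of them is ample in every subgroup of $Q^u$ that contains it.

\medskip\noindent
{\bf Step 3: A group of small weight containing $N$.}
We have $\ell(Q^u)\le t\rho z=O(h\lambda z)$. So after changing the labelling of $F$ by an element of $Q^u$, there are $2^{O(mzh\lambda)}$ possibilities for $N_0$.

Next we record the traces on $F$ of certain lines. By (i) there are $2^{O(mh\lambda)}$ possibilities for each trace, and then we know its $N$-orbit, since this is also its $N_0$-orbit. Let $Y$ be the subgroup of $Q^u$ that preserves the $N$-orbit of every recorded trace, so that $N\le Y$. We begin by recording one line from each of the orbits in (ii). There are $(e+1)t'=O(z\lambda)$ of these. We now show that $O(z\lambda)$ further lines suffice to make $\ell(Y)\le2z$.

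Let $K_i(Y)$ be the group induced on $b_i$ by the pointwise stabiliser of $b_1\cup\dots\cup b_{i-1}$ in $Y$, so that $\ell(Y)=\sum_i\ell(K_i(Y))$. This group is normalised by $N|_{b_i}$. Hence the partition of $\B_{b_i}$ into $K_i(Y)$-orbits is preserved by $N|_{b_i}$, and therefore by $Q$, which has the same orbits on pairs. The kernel $K^*$ of $Q$ on this partition contains $K_i(Y)$, and has the same orbits on $\B_{b_i}$. By Lemma~\ref{lem:ample}(a), Theorem~\ref{thm:weight} and \eqref{eq:trace},
\begin{equation}
\label{eq:K}
\ell(K_i(Y))\le\ell(K^*)\le6\Delta m\;\Ex\log|(w\cap b_i)^{K_i(Y)}|.
\end{equation}

For a line $w$, let $\Theta_i(w)$ be the orbit of $w\cap b_i$ under the subgroup of $N$ that fixes each of the traces $w\cap b_1,\dots,w\cap b_{i-1}$. Then $\prod_i|\Theta_i(w)|=|(w\cap F)^N|\le n$. Call $i$ \emph{bad} for $w$ if the $K_i(Y)$-orbit of $w\cap b_i$ is not contained in $\Theta_i(w)$, and let $\beta(w)$ be the number of bad indices. Each bad index contributes at most $m$ to $\sum_i\log|(w\cap b_i)^{K_i(Y)}|$, and the other indices together contribute at most $m$. So \eqref{eq:K} gives
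\[
\ell(Y)\le z\,(1+\Ex\,\beta(w)).
\]

Record a line $w$ with $\beta(w)\ge\ell(Y)/z-1$, and let $Y'$ be the resulting subgroup of $Y$. Each element of $Y'$ agrees on $w\cap F$ with some element of $N$, so the $K_i(Y')$-orbit of $w\cap b_i$ lies in $\Theta_i(w)$ for all $i$. Thus $K_i(Y')<K_i(Y)$ whenever $i$ is bad. Lemma~\ref{lem:ample}(a) now gives $\ell(Y')\le\ell(Y)-\beta(w)$, and therefore
\[
\ell(Y')-z\le(1-1/z)(\ell(Y)-z).
\]
Initially $\ell(Y)\le\ell(Q^u)\le tz$, so we reach $\ell(Y)\le2z$ after $O(z\log t)=O(z\lambda)$ such choices.

Altogether there are $2^{O(mzh\lambda^2)}$ possibilities in this step. From now on we use only $Y$ and the orbits of the recorded traces, and not the recorded copy of $N_0$. We are therefore still free to change the labelling of $F$ by an element of $Y$. By (ii), the group $Y$ acts on each of the orbits $\mathcal O^g$ through the traces on $F$, and by (iii), its action on $\Omega$ is faithful.

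\medskip\noindent
{\bf Step 4: The action of the generators on $N$.}
Let $L=\langle N_0,N_0^{g_1},\dots,N_0^{g_e}\rangle$. This is an ample subgroup of $Y$ with $O(m\log k)$ generators. After relabelling $F$, there are $2^{O(mz\log k)}$ possibilities for $L$. Also $\ell(L)\le2z$, by Lemma~\ref{lem:ample}(a).

For each $j$, the subgroup $\{(x,x^{g_j}):x\in N_0\}$ of $L\times L$ is ample, and so lies in one of $2^{O(mz)}$ conjugacy classes. Record a fixed representative $R_j$ of its class. If $R_j$ is its conjugate by $(l,l')$, then replace $g_j$ by $l^{-1}g_jl'$. This changes neither the image of $g_j$ in $P$ nor the orbits in (ii). Now $R_j$ consists of the pairs $(x,x^{g_j})$ with $x\in N_0^{\,l}$.

For each chosen orbit $\mathcal O$, it follows that the graph of the bijection $w\mapsto w^{g_j}$ from $\mathcal O^{g_j^{-1}}$ to $\mathcal O$ is a single orbit of $R_j$ on $\mathcal O^{g_j^{-1}}\times\mathcal O$. So there are at most $n^2$ possibilities for this bijection, and we record all $et'$ of them. The number of possibilities in this step is $2^{O(mz(\lambda+\log k))}$.

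We can now compute $x^{g_j}$ from any element $x$ of $N$, given as an element of $Y$. Indeed $x^{g_j}$ takes $w^{g_j}$ to $(w^x)^{g_j}$, so its action on $\Omega$ is known, and this determines it as an element of $Y$.

\medskip\noindent
{\bf Step 5: The relators.}
Let $G_1=\langle L,g_1,\dots,g_e\rangle$. By repeatedly applying the maps $x\mapsto x^{g_j}$, we can compute the normal closure of $L$ in $G_1$, together with the automorphisms that the $g_j$ induce on it. For each relator $\omega$, the element $\omega(g_1,\dots,g_e)$ lies in $N$, and we know the automorphism that it induces on this normal closure. It therefore lies in a known coset of $C_Y(L)$, and by Lemma~\ref{lem:ample}(c) there are at most $2^{2z}$ possibilities for it. Recording all of these elements gives $2^{O(z(\log k)^2)}$ possibilities.

In the same way, we can now compute the normal closure $N_1$ in $G_1$ of $L$ and the values of the relators, and the action of each $g_j$ on $N_1$. The group $G_1/N_1$ satisfies the relators and maps onto $P$, so it is isomorphic to $P$.

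This determines $G_1$ up to isomorphism. For suppose that $G_1'$, with lifts $g_j'$, arises from another structure with the same records. Consider the subgroup of $G_1\times G_1'$ generated by the diagonal copy of $N_1$ and the pairs $(g_j,g_j')$. The diagonal copy of $N_1$ is normal in it and contains the values of all relators, so the subgroup has order at most $|N_1||P|$. It projects onto both $G_1$ and $G_1'$, each of which has order $|N_1||P|$, and so $G_1\cong G_1'$.

\medskip\noindent
{\bf Step 6: Recovering the structure.}
Since $G=NG_1$, and $G_1$ contains $N_0$, the groups $G$ and $G_1$ have the same orbits on tests. Thus $G$ is the closure of $G_1$. The structure is therefore determined by $G_1$, the chain of stabilisers in $G_1$ of the cells containing one point, and the stabiliser in $G_1$ of one line through that point. Each subgroup in the chain is maximal in the next, by primitivity. Also $\ell(G_1)=\ell(N_1)+\ell(P)\le2z+6m$. So Lemma~\ref{lem:chains} gives $2^{O(mz)}$ possibilities for these subgroups.

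Multiplying together the numbers of possibilities in all the steps completes the proof.
\end{proof}

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that for all $n\ge4$ and $1\le\Delta\le n$, the number of connected edge-transitive graphs whose order is at most $n$, and is at most $\Delta$ times their average valency, is at most
\[
2^{\,C\Delta\log(2\Delta)\,(\log n)^4\,(\log(\Delta\log n))^2}.
\]
\end{theorem}

\begin{proof}
We first count structures. Each is obtained from a single point by at most $m$ steps of the kind in Proposition~\ref{prop:step}, and there are $2^{O(m^2)}$ choices for the sequence of parameters. Over these steps, the product of the values of $k$ is $|U|$, the product of the values of $2^s$ is at most $|\B|$, and the product of the values of $\rho$ is at least $1/\Delta$. In particular, at most $\log\Delta$ steps have $\rho<1/2$. Hence $\sum\log k\le m$ and $\sum h=O(m\log(2\Delta))$, and the number of structures is at most
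\begin{equation}
\label{eq:structures}
2^{O(m^2z\lambda^2\log(2\Delta))}=2^{O(\Delta\log(2\Delta)\,m^4\lambda^2)}.
\end{equation}

Now let $X$ be one of the graphs to be counted, and let $G=\Aut(X)$. Choose an arc $(u,w)$, and form a bipartite graph on disjoint copies of $u^G$ and $w^G$, with edges given by the $G$-orbit of $(u,w)$. This has at least as many edges as $X$. Its worthy quotient is therefore the incidence graph of a system of sparsity at most $\min(2\Delta,n)$, from which we obtain a structure.

If $u^G\ne w^G$, then $X$ is a blow-up of this incidence graph. If $u^G=w^G$, then the two copies of each vertex $x$ of $X$ give a point $p(x)$ and a line $l(x)$. The pairs $(p(x),l(x))$ form a single orbit of $G$, and so of its closure, and each pair arises from the same number of vertices. Moreover, $x$ and $y$ are adjacent in $X$ if and only if $p(x)\in l(y)$ or $p(y)\in l(x)$. Thus each structure accounts for $O(n^3)$ graphs, and the theorem follows from \eqref{eq:structures}, with $\min(2\Delta,n)$ in place of $\Delta$.
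\end{proof}

Taking $\Delta=n/d$ gives the bound $2^{O((n/d)(\log n)^7)}$ mentioned in the Introduction.

\section{Graphs that answer Folkman's question}
\label{sec:Folkman}

We now show that the exponent $4$ in Theorem~\ref{thm:upper} cannot be reduced. The construction rests on the fact that translating one argument of a biquadratic form changes it by a function that is affine in that argument. This device comes from cryptography, where it underlies a protocol for private simultaneous messages due to Beimel, Ishai, Kumaresan and Kushilevitz~\cite{BIKK}; see also~\cite{LVW}. Here we use it to produce automorphisms.

Let $q\ge4$ be a power of $2$, and let $V=\F_q^{\,r}$, where $r\ge2$. Let $A$ be the space of functions $V\to\F_q$ spanned by the affine functions and $y\mapsto y_1^2$, and let $B$ be the space spanned by the affine functions and $x\mapsto x_1x_2$. Both have dimension $r+2$, and both are invariant under translating or scaling the argument.

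Let $f(x,y)$ be any polynomial on $V\times V$ that is homogeneous of degree $2$ in $x$ and of degree $2$ in $y$. Define a bipartite graph $X_f$ with parts $U=V\times A$ and $W=V\times B$, by joining $(x,\alpha)\in U$ to $(y,\beta)\in W$ whenever the quantity
\[
\Phi=f(x,y)+\alpha(y)+\beta(x)
\]
is non-zero.

\begin{theorem}
\label{thm:construction}
For every such $f$, the graph $X_f$ is a connected worthy semi-symmetric graph of order $2q^{2r+2}$, with valency to part-size ratio $1-1/q$. Every bipartite graph with both parts of size $\binom r2$ is an induced subgraph of some $X_f$.
\end{theorem}

\begin{proof}
Varying the constant term of $\alpha$ or $\beta$ shows that each vertex is adjacent to a proportion $1-1/q$ of the other part. As this exceeds $1/2$, the graph is connected. It has the following automorphisms.
\begin{enumerate}
\item For $v\in V$, the function $g(x,y)=f(x+v,y)-f(x,y)$ is affine in $x$. Take $(x,\alpha)$ to $(x+v,\alpha)$, and $(y,\beta)$ to $(y,\beta')$, where $\beta'(x+v)=\beta(x)-g(x,y)$ for all $x$. This preserves $\Phi$, and there is a similar map that translates $y$.
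\item Let $b(x,y)$ be a sum of products $\beta_0(x)\alpha_0(y)$, with $\alpha_0\in A$ and $\beta_0\in B$. Take $(x,\alpha)$ to $(x,\alpha+b(x,\cdot))$, and $(y,\beta)$ to $(y,\beta-b(\cdot,y))$. This also preserves $\Phi$.
\item For $c\in\F_q^*$, take $(x,\alpha)$ to $(cx,c^2\alpha)$, and $(y,\beta)$ to $(y,\beta')$, where $\beta'(cx)=c^2\beta(x)$ for all $x$. This multiplies $\Phi$ by $c^2$.
\end{enumerate}
Given an edge, we can use maps of the first kind to make $x=y=0$. The map of the second kind with $b(x,y)=\beta(x)-\beta(0)-\alpha(y)$ then makes $\alpha$ zero and $\beta$ a non-zero constant. Every element of $\F_q$ is a square, so a map of the third kind makes this constant $1$. Hence $X_f$ is edge-transitive.

Next, take distinct vertices $(x,\alpha)$ and $(x',\alpha')$ of $U$. The proportion of $W$ adjacent to both is $1-2/q+\zeta/q$, where $\zeta=1/q$ if $x\ne x'$, while $\zeta$ is the proportion of $V$ on which $\alpha-\alpha'$ vanishes if $x=x'$. The largest value of $\zeta$ is $2/q$, attained when $\alpha-\alpha'=y_1^2+y_1$. The same formula holds for two vertices of $W$, but there the largest value of $\zeta$ is $(2q-1)/q^2$, attained by $x_1x_2$. Both values are less than $1$, so $X_f$ is worthy. They are different, so no automorphism interchanges the two parts.

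Finally, for each $2$-subset $I$ of $\{1,\dots,r\}$, let $e_I\in V$ be its characteristic vector, and let $x^I=\prod_{i\in I}x_i$. Given a $0$-$1$ matrix $(M_{IJ})$ indexed by these subsets, take $f=\sum M_{IJ}\,x^Iy^J$. Then $(e_I,0)\in U$ is adjacent to $(e_J,0)\in W$ precisely when $M_{IJ}=1$.
\end{proof}

The group generated by the three kinds of automorphisms is soluble. Indeed it acts on first coordinates by translations and scalars, and the kernel of that action is abelian, since it acts on second coordinates by adding functions. The maps of the second kind form a subgroup of order $q^{(r+2)^2}$. Taking $q=4$, we see that the term $\log|U|\log|W|$ in Corollary~\ref{cor:aut} is best possible, up to a constant factor.

\begin{theorem}
\label{thm:dense}
For each $\delta$ with $0<\delta<1$, there are positive constants $c$ and $C$ such that for all large $n$, each of the following numbers lies between $2^{c(\log n)^4}$ and $2^{C(\log n)^4(\log\log n)^2}$:
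\begin{enumerate}
\item[{\rm (a)}] the number of connected semi-symmetric graphs of order at most $n$ with valency to part-size ratio at least $\delta$;
\item[{\rm (b)}] the number of connected edge-transitive graphs of order at most $n$ whose average valency is at least $\delta$ times their order.
\end{enumerate}
The same bounds hold if we count only worthy graphs in {\rm (a)}, or only non-bipartite arc-transitive graphs in {\rm (b)}.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, with $\Delta=2/\delta$.

For the lower bound in (a), fix $q$ with $1-1/q\ge\delta$, take $r$ as large as possible subject to $2q^{2r+2}\le n$, and put $v=\binom r2$. By Theorem~\ref{thm:construction}, each of the $2^{v^2}$ square $0$-$1$ matrices of size $v$ describes the adjacencies between two lists of $v$ vertices in some $X_f$. A single graph of order at most $n$ accounts for at most $n^{2v}$ of these matrices. So the graphs $X_f$ fall into at least $2^{v^2-2v\log n}$ isomorphism classes. This is at least $2^{c(\log n)^4}$, because $r\sim(\log n)/(2\log q)$.

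For (b), fix $q$ and $t$ such that $(1-1/t)(1-1/q)^2>\max(\delta,1/2)$. From $X_f$ we construct a graph with $t$ parts. A vertex in the $i$th part is a list of pairs $(u_j,w_j)\in U\times W$, one for each $j\ne i$. It is adjacent to a vertex in the $j$th part (where $j\ne i$), with entries $(u'_l,w'_l)$, when both $\{u_j,w'_i\}$ and $\{u'_i,w_j\}$ are edges of $X_f$.

For each ordered pair $(i,j)$, a separate copy of $\Aut(X_f)$ acts on the coordinate $u_j$ in the $i$th part and the coordinate $w_i$ in the $j$th part. These groups, together with $S_t$, generate an arc-transitive group of automorphisms. The ratio of valency to order is $(1-1/t)(1-1/q)^2>1/2$, so the graph is connected and non-bipartite. It has order $t\,q^{(4r+4)(t-1)}$ and contains $X_f$ as an induced subgraph, and so the counting argument for (a) applies again.
\end{proof}

Taking $\delta=1/2$ in (a), we find that the number of connected graphs of order up to $n$ with the property that Folkman asked for is $2^{(\log n)^{4+o(1)}}$. We do not know whether the factor $(\log\log n)^2$ in Theorem~\ref{thm:dense} can be removed.

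\end{document}
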